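\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SO}{\mathrm{SO}(3)}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tPi}{\widetilde{\Pi}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}

\begin{document}

\title{On the Ergodicity Problem for Dual-Unitary Qubit Circuits}
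\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines which dual-unitary circuits on a chain of qubits have conserved quantities. For a circuit built from a single gate, we prove that a soliton of arbitrary width exists only if a soliton of width one exists. The one-site ergodicity test of Bertini, Kos and Prosen is therefore complete for qubits. When a gate passes it, the spatially summed correlations of all local observables decay exponentially, and there is no local or pseudolocal charge. This applies in particular to the self-dual kicked Ising chain, for every longitudinal field outside $\frac{\pi}{2}\Z$.
\end{abstract}

\section{Introduction}

\emph{Dual-unitary circuits} are quantum circuits whose gates remain unitary when space and time are exchanged. They grew out of a duality of the kicked Ising chain~\cite{AWGG,BKP18} and were introduced in general by Bertini, Kos and Prosen~\cite{BKP19}. They have since become a standard model of many-body quantum chaos, because several of its signatures can be computed exactly for them. For instance, their disorder-averaged spectral form factor agrees with random matrix theory~\cite{BKP18,BKP21}.

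A more basic signature of chaos is the absence of conservation laws. Here we address the \emph{ergodicity problem}: given a gate, and without any averaging, decide whether the infinite circuit has a non-trivial extensive conserved quantity. For kicked chains, ergodicity in this sense has been studied numerically since the work of Prosen~\cite{Pro}. The difficulty is that the density of such a quantity may have any range, or be only quasi-local.

Three earlier results frame the problem. First, one-site correlations are governed by two linear maps on one-site operators, and a circuit is called \emph{ergodic and mixing} in~\cite{BKP19} if these maps have no non-trivial eigenvalue of modulus one. This amounts to the absence of \emph{solitons} of width one, a soliton being an operator that the dynamics merely translates, up to a phase. The qubit circuits with such one-site solitons are described in~\cite{BKP20}. Second, Holden-Dye, Masanes and Pal~\cite{HMP} showed that the local conserved densities of a dual-unitary circuit correspond to its solitons, of arbitrary width. Third, Borsi and Pozsgay~\cite{BP} exhibited dual-unitary circuits with chaotic one-site correlations which nevertheless carry wider solitons. So the one-site test is not sufficient in arbitrary local dimension.

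Absence of conservation laws of all ranges has been proved for certain Hamiltonians, starting with Shiraishi~\cite{Shi}; see~\cite{Chi} for the mixed-field Ising Hamiltonian. For Clifford dynamics the question reduces to linear algebra~\cite{GUWZ}. To our knowledge, it has remained open for general dual-unitary qubit gates.

\smallskip
In this paper, we solve the problem for all these gates: the one-site test is necessary and sufficient (Theorem~\ref{th:main}). The proof treats a gate together with its \emph{dual}, in which the two families of world lines are exchanged. Each of the two generates a group of rotations. A soliton forces a relation in the group ring on one side or on both, and these relations leave only a few groups to examine.

Section~\ref{s:main} states the theorem and reduces it to the absence of solitons. Section~\ref{s:cov} extracts from a hypothetical soliton an algebra of dimension at most four, whatever the width. Sections~\ref{s:generic} and~\ref{s:half} rule this algebra out, as summarized in Table~\ref{t:cases}.

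\begin{table}[ht]
\centering
\caption{The cases of the proof, in terms of the coupling $\gamma$ and the two groups $G_u,G_v$.\label{t:cases}}
\smallskip
\begin{tabular}{|l|l|l|}
\hline
coupling & what a soliton forces & obstruction\\
\hline
$\gamma\neq\pi$ & $G_v$ is polyhedral & small representations of $G_v$\\
$\gamma=\pi$, $|G_u|\ne4$ & $|G_v|=4$ and $G_u\neq\SO$ & three lines of the dual circuit\\
$\gamma=\pi$, $|G_u|=4$ & $|G_v|=4$ & linear algebra over $\F_2$\\
\hline
\end{tabular}
\end{table}

\section{Preliminaries}

Let $M=M_2(\C)$. We denote by $\tau$ the normalized trace on any tensor power of $M$, and use the norm $\tau(A^*A)^{1/2}$. Let $\Pi_0,\Pi_1$ be the projections onto the basis vectors $\ket0,\ket1$, and let $Z=\Pi_0-\Pi_1$. For a word $z\in\{0,1\}^n$, let $\Pi_z$ be the projection onto $\ket z$.

The traceless Hermitian matrices form a Euclidean space $\R^3$. This identifies the automorphisms $\Ad u:\sigma\mapsto u\sigma u^*$ of $M$ with the elements of $\SO$. Recall that a proper closed subgroup of $\SO$ either preserves a line or is \emph{polyhedral}, that is, tetrahedral ($A_4$), octahedral ($S_4$) or icosahedral ($A_5$). The normalizer of a polyhedral group is octahedral in the first two cases and icosahedral in the third. A \emph{four-group} consists of the identity and the half-turns about three orthogonal axes.

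\subsection{Dual-unitary circuit}

A \emph{brickwork circuit} on a chain of qubits applies a fixed two-qubit unitary alternately to all pairs $(2k,2k+1)$ and to all pairs $(2k+1,2k+2)$. Write this unitary as $\mathrm{SWAP}\cdot R$, and call $R$ the \emph{gate}. Because of the swaps, each qubit travels along a straight line, to the right or to the left. Every right line crosses every left line exactly once, and $R$ is applied at the crossing, with the right line as first tensor factor.

We number the lines so that the right line $i$ meets the left line $j$ in layer $i+j$. Each segment of a line carries a copy of $M$ inside the algebra of local observables. At a crossing, the outgoing copies are obtained from the incoming ones through $R$. The segments met by a spacelike cut give independent tensor factors. For intervals $I$ and $J$, let $\cO(I\times J)$ be the algebra generated by the segments entering the rectangle of crossings $I\times J$, or equivalently by those leaving it. Every local observable belongs to such an algebra. We write $B_{p,q}$ for the translate of $B$ by $(p,q)\in\Z^2$. Thus $(1,-1)$ is the spatial period and $(1,1)$ is the time period.

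The circuit is \emph{dual-unitary} if the partial transpose of $R$ is unitary. By the classification in~\cite{BKP19}, this holds if and only if $R=(u_1\otimes v_1)e^{iJZ\otimes Z}(u_2\otimes v_2)$ with $J$ real and $u_k,v_k$ unitary. After a change of basis on each family of lines, we may therefore write
\begin{equation}\label{e:gate}
R=(u\otimes v)\operatorname{diag}(1,1,1,e^{i\gamma})
=\sum_{w}U_w\otimes v\Pi_w=\sum_z u\Pi_z\otimes H_z ,
\end{equation}
where $0\le\gamma<2\pi$, $\Gamma=\operatorname{diag}(1,e^{i\gamma})$, $U_w=u\Gamma^w$ and $H_z=v\Gamma^z$. The \emph{dual gate} is obtained by exchanging $u$ and $v$. The last expression in~\eqref{e:gate} gives
\begin{equation}\label{e:du}
(\id\otimes\tau)\bigl(R(1\otimes Y)R^*\bigr)=(\id\otimes\tau)\bigl(R^*(1\otimes Y)R\bigr)=\tau(Y)1
\qquad(Y\in M).
\end{equation}
We set $\tPi_w=v\Pi_wv^*$.

\subsection{Soliton}

A left line crossing $n$ consecutive right lines applies to $(\C^2)^{\otimes n}\otimes\C^2$ the unitary
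\begin{equation}\label{e:V}
V_n=R_n\cdots R_1=\sum_{z\in\{0,1\}^n}u^{\otimes n}\Pi_z\otimes H(z),\qquad H(z)=H_{z_n}\cdots H_{z_1}.
\end{equation}
For $A\in M^{\otimes n}$, set
\[
\Phi_n(A)=V_n^*(A\otimes1)V_n,\qquad \cT_n(A)=(\id\otimes\tau)\Phi_n(A).
\]
Unitarity and~\eqref{e:du} give
\begin{equation}\label{e:support}
\cT_{n+1}(A\otimes1)=\cT_n(A)\otimes1,\qquad \cT_{n+1}(1\otimes A)=1\otimes\cT_n(A).
\end{equation}

\begin{definition}
A \emph{right soliton of width $n$} is a non-zero traceless $O\in M^{\otimes n}$ such that $\Phi_n(O)=\lambda\,O\otimes1$ for some $\lambda\in\C$. A \emph{left soliton} is a right soliton of the dual gate.
\end{definition}

The map $\cT_n$ is an isometry followed by an orthogonal projection. Hence it is a contraction, and the right solitons are exactly its traceless eigenvectors with an eigenvalue of modulus one.

\begin{definition}
The gate~\eqref{e:gate} is \emph{non-degenerate} if $\gamma\ne0$, $uZu^*\neq\pm Z$ and $vZv^*\neq\pm Z$.
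\end{definition}

\begin{lemma}\label{l:one}
A gate has no soliton of width one if and only if it is non-degenerate.
\end{lemma}

\begin{proof}
We have $\Phi_1(O)=\sum_wU_w^*OU_w\otimes\Pi_w$. If $\gamma=0$, every traceless eigenvector of $\Ad u$ is a soliton. If $\gamma\neq0$, the equations $U_w^*OU_w=\lambda O$ hold if and only if $O$ is a multiple of $Z$ and $u^*Zu=\lambda Z$. The same applies to the dual gate.
\end{proof}

\subsection{The two groups of a gate}

Let $r=\Ad\Gamma$, a rotation of angle $\gamma$ about $Z$. Set
\[
h=\Ad v,\qquad h(z)=\Ad H(z),\qquad g_w=\Ad U_w^*=r^{-w}g_0 .
\]

\begin{definition}
We denote by $G_v$ the closed subgroup of $\SO$ generated by the rotations $h^{-j}rh^{j}$, $j\in\Z$. The group $G_u$ is defined in the same way for the dual gate.
\end{definition}

For a non-degenerate gate, consecutive rotations in either family have distinct axes.

We shall compute in the real group ring of $\SO$, viewed as a discrete group. It carries the $\ell^1$ norm and the linear involution given by $g^*=g^{-1}$. The next lemma uses the classical argument on commuting convolutions, see Foguel~\cite{Fog}.

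\begin{lemma}\label{l:comm}
Let $g,s\in\SO$ and $t=g(1+s)$. Assume that an element $m$ of the group ring has non-negative coefficients, commutes with $t$ and $t^*$, and has $1$, $s$ and $s^{-1}$ in its support. Then the rotations $g^{-j}sg^j$, $j\in\Z$, do not generate a dense subgroup of $\SO$.
\end{lemma}

\begin{proof}
Normalize $m$ to have total mass one, and set $y=t^*t/4=(2+s+s^{-1})/4$. For small $\epsilon>0$ we have $m=\epsilon y+(1-\epsilon)m'$, where $m'$ is a probability measure commuting with $y$. Comparison with the binomial distribution on $\Z$ gives $\|(s-1)y^k\|\to0$. Expanding $m^N$ by the binomial formula, we get $\|(s-1)m^N\|\to0$.

Fix $j\geq0$. Since $m$ commutes with $t$, we also have $\|(s-1)t^jm^N\|\to0$. By induction on $j$, this yields $\|(t/2)^jm^N-g^jm^N\|\to0$. Therefore $\|(s-1)g^jm^N\|\to0$.

The measures $m^N$ are thus asymptotically invariant under the group $L$ generated by the $g^{-j}sg^j$ with $j\ge0$. By Reiter's criterion, $L$ is amenable. By the Tits alternative~\cite{Tits}, a linear group in characteristic zero without non-abelian free subgroups is virtually solvable. Hence $\overline L\neq\SO$. Finally, $g^{-1}\overline Lg\subseteq\overline L$, and the positive powers of $g$ accumulate at $g^{-1}$. So $\overline L$ contains $g^{-j}sg^j$ for all $j\in\Z$.
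\end{proof}

\section{Solitons and ergodicity}\label{s:main}

\subsection{A necessary and sufficient condition}

\begin{theorem}\label{th:main}
For a dual-unitary brickwork circuit on qubits, the following are equivalent:
\begin{enumerate}
\item[(i)] the gate is non-degenerate, that is, there is no soliton of width one;
\item[(ii)] there is no soliton of any width;
\item[(iii)] for all traceless local observables $A$ and $B$, there are $C>0$ and $0<\vartheta<1$ such that
\[
\sum_{p+q=N}|\tau(A^*B_{p,q})|\le C\vartheta^N\qquad\text{for all }N\ge0 .
\]
\end{enumerate}
\end{theorem}

A soliton has a non-decaying autocorrelation along its own lines, so (iii) implies (i). The implication (i)$\Rightarrow$(ii) is the subject of Sections~\ref{s:cov} to~\ref{s:half}. The remaining implication is the light-ray computation of~\cite{BKP19} for observables on several sites. We give the details for completeness.

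\begin{proof}[Proof of (ii)$\Rightarrow$(iii)]
Let $A,B\in\cO(I\times I)$ with $I=[1,n]$, and let $p+q=N\ge2n$. By duality we may assume $q\geq p$, so that $q\ge N/2\ge n$. Let $I'$ be the smallest interval containing $I$ and $I+p$.

Express $A$ on the segments leaving $I'\times I$, and let $\bar A$ be its normalized partial trace over the left lines. Express $B_{p,q}$ on the segments entering $I'\times(I+q)$, and define $\bar B$ likewise. Applying~\eqref{e:du} crossing by crossing shows that $\bar A$ is supported on $I$ and $\bar B$ on $I+p$. There is a spacelike cut through all the segments leaving $I'\times I$ and all the left segments entering $I'\times[n+1,q+n]$. Computing the trace on this cut gives
\[
\tau(A^*B_{p,q})=\tau\bigl(\bar A^*\,\cT_{|I'|}^{\,q-n}(\bar B)\bigr).
\]
If $|p|\ge n$, this vanishes by~\eqref{e:support}. Otherwise $|I'|<2n$. By (ii), each of the maps $\cT_1,\dots,\cT_{2n}$ has spectral radius less than one on traceless operators, and (iii) follows.
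\end{proof}

\subsection{Conserved quantities}

Extensive observables of momentum $k$ are described by the Hilbert space $\mathcal H_k$, see~\cite{Doy} for this point of view. It is the separated completion of the traceless local observables for the product
\[
\langle A,B\rangle_k=\sum_{x\in\Z}e^{ikx}\,\tau(A^*B_{x,-x}).
\]
The time period acts on $\mathcal H_k$ as a unitary operator. Its invariant vectors are the \emph{pseudolocal charges}, which include the conserved sums of local densities. By (iii), the spectral measure of each local observable has exponentially decaying Fourier coefficients. We obtain the following.

\begin{corollary}\label{c:charges}
If the gate is non-degenerate, the time evolution has purely absolutely continuous spectrum on every $\mathcal H_k$. In particular, there is no non-zero local or pseudolocal charge, even up to a phase.
\end{corollary}

For example, consider the self-dual kicked Ising chain with uniform longitudinal field $f$. Its Floquet operator is
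\[
\exp\Bigl(-i\frac\pi4\sum_jX_j\Bigr)\exp\Bigl(-i\sum_j\Bigl(\frac\pi4Z_jZ_{j+1}+fZ_j\Bigr)\Bigr).
\]
Two Floquet steps are locally conjugate to one period of a dual-unitary circuit, whose one-site maps have eigenvalues $\cos2f,0,0$ on traceless operators~\cite{BKP19}. So Corollary~\ref{c:charges} applies exactly when $f\notin\frac\pi2\Z$.

\section{Covariant algebras}\label{s:cov}

From now on, we assume that the gate is non-degenerate and has a soliton, and we look for a contradiction. Passing to the dual gate if necessary, we assume that it is a right soliton. Let $\lambda$ be its eigenvalue.

\subsection{A minimal algebra}

Let $K$ be the closed subgroup of $\SO\times\mathrm U(1)$ generated by $k_0=(g_0,\lambda)$ and $k_1=(g_1,\lambda)$. The closed normal subgroup generated by $k_1k_0^{-1}=(r^{-1},1)$ is $G_u\times\{1\}$. We identify it with $G_u$.

\begin{definition}
A subspace $E\subseteq M^{\otimes n}$ is \emph{covariant} if there is a continuous representation $\rho$ of $K$ on $E$ such that, with $\rho_w=\rho(k_w)$,
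\begin{equation}\label{e:cov}
\Phi_n(A)=\rho_0(A)\otimes\tPi_0+\rho_1(A)\otimes\tPi_1\qquad\text{for all }A\in E.
\end{equation}
\end{definition}

The operators $\rho_w$ are determined by $\Phi_n$, which is a $*$-homomorphism. It follows that sums, products and adjoints of covariant subspaces are covariant. The largest covariant subspace $\cA_n$ is therefore a unital $*$-algebra, on which $K$ acts by $*$-automorphisms.

The soliton spans a covariant line, so $\cA_n\ne\C$ for some $n$, whereas $\cA_0=\C$. \emph{We fix the least $n$ with $\cA_n\neq\C$}, and set
\[
\cA=\cA_n,\qquad\theta=\rho_1\rho_0^{-1}=\rho(r^{-1}).
\]

\begin{lemma}\label{l:erg}
The only elements of $\cA$ fixed by $G_u$ are the scalars. In particular, $\theta\neq\id$.
\end{lemma}

\begin{proof}
The abelian group $K/G_u$ acts on the fixed elements. If they are not all scalar, there are a non-scalar $O\in\cA$ and a character $\chi$ of $K/G_u$ with $\Phi_n(O)=\chi(k_0)\,O\otimes1$. Moving $R_1$ to the other side gives
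\[
(\id\otimes\Phi_{n-1})(O)=\sum_w\chi(k_w)\,(g_w^{-1}\otimes\id)(O)\otimes\tPi_w .
\]
Hence the operators $(\varphi\otimes\id)(O)$, where $\varphi$ is a linear form on $M$, form a covariant subspace of $M^{\otimes(n-1)}$. They are scalars by minimality. So $O$ is supported on the first line, and its traceless part is a soliton of width one. This contradicts Lemma~\ref{l:one}.
\end{proof}

Let $\mathbb E:M^{\otimes n}\to M^{\otimes(n-1)}$ be the normalized partial trace over the last line. Consider the linear map
\[
\Psi:(\C^2)^{\otimes(n-1)}\otimes\cA\longrightarrow\operatorname{Hom}\bigl(\C^2,(\C^2)^{\otimes n}\bigr),\qquad
\Psi(\psi\otimes A)(\phi)=A(\psi\otimes\phi).
\]
The dimension bound below is the usual one for a commuting square~\cite{JS}.

\begin{proposition}\label{p:small}
We have $\mathbb E(A)=\tau(A)1$ for all $A\in\cA$. The algebra $\cA$ is isomorphic to $\C^2$, $\C^4$ or $M$. In the last two cases, $\Psi$ is bijective.
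\end{proposition}

\begin{proof}
We have $R_n^*(A\otimes1)R_n=\sum_w(\id\otimes g_w)(A)\otimes\Pi_w$, whence $(\mathbb E\otimes\id)\Phi_n=\Phi_{n-1}\mathbb E$. So $\mathbb E(\cA)$ is covariant, and consists of scalars. Consequently
\[
\Tr\bigl(\Psi(\psi\otimes A)^*\Psi(\psi'\otimes A')\bigr)=2\langle\psi,\mathbb E(A^*A')\psi'\rangle=2\tau(A^*A')\langle\psi,\psi'\rangle .
\]
Thus $\Psi$ is injective. This gives $\dim\cA\le4$, with equality exactly when $\Psi$ is bijective.

It remains to exclude $\C^3$. By~\eqref{e:cov}, we have $\tau=(\tau\rho_0+\tau\rho_1)/2$ on $\cA$. These three linear forms have the same norm for a $K$-invariant inner product, so they are equal. If $\cA\cong\C^k$, then $G_u$ permutes the $k$ minimal projections transitively, by Lemma~\ref{l:erg}. They have the same rank, so $k$ divides $2^n$.
\end{proof}

One configuration needs separate attention. We call $\cA$ \emph{exceptional} if $\cA\cong\C^4$ and $\theta$ is a transposition of the minimal projections.

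\begin{lemma}\label{l:exc}
If $\cA$ is exceptional, then $G_u$ is octahedral, $\rho$ maps it isomorphically onto $S_4$, and $\gamma=\pi$.
\end{lemma}

\begin{proof}
The image of $G_u$ is transitive and generated by transpositions, so it is $S_4$. The octahedral groups are the only closed subgroups of $\SO$ with this quotient. Hence $\rho$ is injective on $G_u$, and $r$ has order two.
\end{proof}

\subsection{Relations in the group ring}

Set $t=h(1+r)$, so that $t^k=\sum_{z\in\{0,1\}^k}h(z)$. For $|\zeta|=1$, let $s_\zeta=\Ad(\tPi_0+\zeta\tPi_1)$, a rotation about $vZv^*$. Set
\[
y=\sum_\zeta s_\zeta ,
\]
where $\zeta$ runs over the eigenvalues of $\theta$, with multiplicity. Since $\theta$ is a $*$-automorphism, this multiset is stable under inversion.

\begin{proposition}\label{p:rel}
\begin{enumerate}
\item[(a)] If a unitary $B\in\cA$ satisfies $\theta(B)=-B$, then $t^n=t^ns_{-1}$.
\item[(b)] If $\dim\cA=4$, then $t^*t^n=t^{n-1}y$.
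\end{enumerate}
\end{proposition}

\begin{proof}
Let $\theta(B)=\zeta B$. By~\eqref{e:cov}, we have $\Phi_n(\rho_0^{-1}B)=B\otimes(\tPi_0+\zeta\tPi_1)$. By~\eqref{e:V}, the $(z,z')$ block of the left side is a multiple of $H(z)^*H(z')$. Therefore
\begin{equation}\label{e:grade}
\bra zB\ket{z'}\ne0\quad\Longrightarrow\quad h(z)=h(z')s_\zeta^{-1}.
\end{equation}
Give $\ket z$ the degree $h(z)\in\SO$. Then $B$ multiplies degrees on the right by $s_\zeta^{-1}$. If $B$ is invertible, counting dimensions gives $t^n=t^ns_\zeta^{-1}$. This proves (a).

For (b), give $\ket x\otimes B$ the degree $h(x)s_\zeta^{-1}$. In the target of $\Psi$, give $\ket z\bra\epsilon$ the degree $(hr^\epsilon)^{-1}h(z)$. By~\eqref{e:grade} with $z'=x\epsilon$, the bijection $\Psi$ preserves degrees. Summing the degrees over a homogeneous basis on each side gives (b).
\end{proof}

\section{Couplings other than $\pi$}\label{s:generic}

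In this section we assume $\gamma\neq\pi$. A hat denotes the action of the group ring on $\R^3$, and $\xi\in\R^3$ is the unit vector $Z$.

\begin{lemma}\label{l:central}
The element $t^n$ commutes with $t^*$.
\end{lemma}

\begin{proof}
The matrix $\hat t$ is invertible, because $r$ is not a half-turn. If $\cA\cong\C^2$, then $\theta$ negates the difference of the two minimal projections. Proposition~\ref{p:rel}(a) then gives $\hat s_{-1}=1$, which is absurd. So $\dim\cA=4$.

By Proposition~\ref{p:rel}(b), the matrices of $y$ and of $t^*t=2+r+r^{-1}$ are similar. Their traces are $4+2\Tr\theta$ and $8+4\cos\gamma$, so
\[
\Tr\theta=2+2\cos\gamma>0 .
\]
If $\cA\cong M$, it follows that $\theta$ has eigenvalues $1,1,e^{i\gamma},e^{-i\gamma}$. If $\cA\cong\C^4$, then $\theta$ is a non-trivial permutation with a fixed point. It is not a transposition, by Lemma~\ref{l:exc}. So it is a $3$-cycle, $\cos\gamma=-1/2$, and the eigenvalues are again $1,1,e^{i\gamma},e^{-i\gamma}$. In both cases $y=h(2+r+r^{-1})h^{-1}=tt^*$, and Proposition~\ref{p:rel}(b) reads $t^*t^n=t^nt^*$.
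\end{proof}

\begin{proposition}\label{p:generic}
The case $\gamma\ne\pi$ is impossible.
\end{proposition}

\begin{proof}
Lemma~\ref{l:comm} applies with $m=(t^*)^nt^n$, so $G_v\neq\SO$. The group $G_v$ contains rotations of order at least three about two distinct axes, so it preserves no line. Hence it is polyhedral, and $h$ lies in its finite normalizer $N$. The order $d$ of $r$ is $3$, $4$ or $5$.

Suppose first that $d=4$. Then $N\cong S_4$. Let $\varpi$ be its two-dimensional orthogonal representation, which factors through $S_3$. The quarter-turns about the three axes are sent to the three reflections. Let $\ell$ be a unit vector fixed by $\varpi(r)$, and let $\ell'=\varpi(h)\ell$. Since $r$ and $hrh^{-1}$ have distinct axes, we have $\langle\ell,\ell'\rangle=\pm1/2$. So $\varpi(t)=2\ell'\ell^{\mathsf T}$ satisfies $\varpi(t)^n=\pm\varpi(t)$ and does not commute with its transpose. This contradicts Lemma~\ref{l:central}.

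Suppose now that $d$ is odd. Fix an extension of the $2$-adic valuation to the algebraic numbers. The words \emph{integral} and \emph{unit} refer to it. The orthogonal projection onto $\xi$ is $P=\frac1d\sum_{i<d}\hat r^i$. Hence $\langle\xi,k\xi\rangle=\Tr(\hat kP)$ is integral for every $k\in N$. The eigenvalues of $\hat t$ are integral as well, since $t\in\Z[N]$.

By Lemma~\ref{l:central}, $\hat t^n$ commutes with $2+\hat r+\hat r^{-1}$, whose top eigenspace is $\R\xi$. So $\hat t^n\xi=\mu\xi$, where
\[
\mu=2\langle\xi,\hat t^{\,n-1}h\xi\rangle
\]
is not a unit. The vector $\hat t\xi=2h\xi$ is a second, independent eigenvector of $\hat t^n$ for $\mu$. Therefore at least two of the three eigenvalues of $\hat t$ are not units. It follows that their second elementary symmetric function $e_2$ is not a unit.

On the other hand, $e_2$ is the trace of the adjugate of $\hat t$:
\[
e_2=\Tr\Bigl(\bigl(2(1+\hat r^{-1})(1-P)+|1+e^{i\gamma}|^2P\bigr)\hat h^{-1}\Bigr)
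\equiv|1+e^{i\gamma}|^2\,\langle\xi,h\xi\rangle\pmod 2 .
\]
The first factor is a unit because $d$ is odd. The second is the cosine of the angle between two distinct $d$-fold axes of a polyhedral group. It equals $\pm1/3$ or $\pm\sqrt5/3$ if $d=3$, and $\pm1/\sqrt5$ if $d=5$. So $e_2$ is a unit, a contradiction.
\end{proof}

\section{The coupling $\pi$}\label{s:half}

We now assume $\gamma=\pi$. Then $\Gamma=Z$, $r$ is a half-turn, and $\theta$ is an involution. Inspecting the three algebras of Proposition~\ref{p:small}, we see that
\begin{equation}\label{e:odd}
\text{either $\cA$ is exceptional, or $\theta(B)=-B$ for some unitary $B\in\cA$.}
\end{equation}

\subsection{The first group}

\begin{lemma}\label{l:four}
The group $G_v$ is a four-group, and $n\ge2$.
\end{lemma}

\begin{proof}
Set $r_j=h^{-j}rh^j$, so that $s_{-1}=r_{-1}$. We claim that $t^n=t^nr_{-1}$. By~\eqref{e:odd} and Proposition~\ref{p:rel}(a), we may assume that $\cA$ is exceptional. Then $y=3+r_{-1}$. Since $(t^*t)^2=4t^*t$, Proposition~\ref{p:rel}(b) gives
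\[
0=t^{n-1}(y^2-4y)=2t^{n-1}(r_{-1}-1),
\]
and the claim follows.

Write $t^n=h^n\mu$ with $\mu=(1+r_{n-1})\cdots(1+r_0)$. Then $\mu r_{-1}=\mu$. Let $P_j$ be the projection of $\R^3$ onto the axis of $r_j$. We get $P_{n-1}\cdots P_0(1-P_{-1})=0$, whereas $P_0(1-P_{-1})\ne0$. So $n\geq2$, and consecutive axes are orthogonal.

Conjugating $\mu r_{-1}=\mu$ by powers of $h$ shows that $(1+r_{n-1})\cdots(1+r_{-k})$ is invariant under right multiplication by $r_{-k-1}$, for all $k\ge0$. By induction, this product equals $2^k\mu$. Hence $\mu$ is right invariant under the group $L$ generated by the $r_j$ with $j<0$. So $L$ is finite, and its order divides the total mass $2^n$ of $\mu$. As $hLh^{-1}\subseteq L$, we obtain $L=G_v$.

Thus $G_v$ is a dihedral $2$-group. If its order exceeded four, it would have a unique invariant line, which $h$ would preserve. The axes of the $r_j$ would then all be orthogonal to that line. This gives $r_{j+2}=r_j$ and $|G_v|=4$, a contradiction.
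\end{proof}

The rotation $h$ therefore permutes three orthogonal axes, and moves that of $Z$. After adjusting the phases of the basis on the left lines, $v$ permutes the Pauli matrices $X,Y,Z$ up to sign, and
\[
vZv^*=X .
\]

\subsection{The dual group}

The next lemma says that the quantum automorphism group of $(M,\tau)$ is $\SO$, a known fact~\cite{Ban,Sol}. We include a short proof.

\begin{lemma}\label{l:qaut}
Let $W$ be a matrix algebra, and let $\iota:M\to W\otimes M$ be a unital $*$-homomorphism such that $(\id\otimes\tau)\iota(\sigma)=\tau(\sigma)1$ for all $\sigma$. Then $\iota(\sigma)=\sum_{b\in\Omega}P_b\otimes b(\sigma)$, where $\Omega\subset\SO$ is finite and the $P_b$ are non-zero orthogonal projections with sum $1$.
\end{lemma}

\begin{proof}
Write $\iota(\sigma_i)=\sum_aB_{ia}\otimes\sigma_a$ in terms of the three Pauli matrices. The $B_{ia}$ are Hermitian, and multiplicativity reads
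\[
\sum_aB_{ia}B_{ja}=\delta_{ij},\qquad\sum_{a,b}B_{ia}B_{jb}\,\varepsilon_{abc}=\sum_k\varepsilon_{ijk}B_{kc}.
\]
So the matrices $(B_{ia})$ and $(B_{ia}B_{jb})$ over $W$ are unitary, and $\varepsilon$ intertwines them. The adjoint of $\varepsilon$ is then an intertwiner too: $\sum_{i,j}\varepsilon_{ijk}B_{ia}B_{jb}=\sum_cB_{kc}\varepsilon_{abc}$. The two relations give
\[
B_{ia}B_{jb}-B_{ib}B_{ja}=\sum_{k,c}\varepsilon_{ijk}\varepsilon_{abc}B_{kc}=B_{ia}B_{jb}-B_{ja}B_{ib}.
\]
Hence all the $B_{ia}$ commute. Take for the $P_b$ their joint spectral projections.
\end{proof}

\begin{proposition}\label{p:dual}
We have $G_u\neq\SO$.
\end{proposition}

\begin{proof}
If $\cA$ is commutative, then $G_u$ acts non-trivially on a finite set, so it is not connected. Assume $\cA\cong M$, and let $\iota:M\to\cA$ be an isomorphism. Through $\iota$, we view $\rho_0$ and $\rho_1$ as rotations. By Proposition~\ref{p:small}, Lemma~\ref{l:qaut} applies with $W=M^{\otimes(n-1)}$. With $V=V_{n-1}$, equation~\eqref{e:cov} becomes
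\[
V^*\Bigl(\sum_{b,w}P_b\otimes\Pi_w\otimes g_wb(\sigma)\Bigr)V=\sum_{b',w'}P_{b'}\otimes\tPi_{w'}\otimes b'\rho_{w'}(\sigma),
\]
where the last right line is written last. Therefore
\begin{equation}\label{e:block}
(P_b\otimes\Pi_w)\,V\,(P_{b'}\otimes\tPi_{w'})\ne0\quad\Longrightarrow\quad g_wb=b'\rho_{w'} .
\end{equation}

Set $\omega=\sum_b\operatorname{rank}(P_b)\,b$, $t_1=g_0+g_1$ and $t_2=\rho_0+\rho_1$. Since $V$ is unitary, \eqref{e:block} gives $t_1\omega=\omega t_2$. By~\eqref{e:V}, the partial transpose of $V$ on the left line is also unitary. Its block from $(b',w)$ to $(b,w')$ vanishes unless $g_w^{-1}b'=b\rho_{w'}^{-1}$, so $t_1^*\omega=\omega t_2^*$. It follows that $m=\omega\omega^*$ commutes with $t_1$ and $t_1^*$. If $g_0b=g_1b'$ for some $b,b'\in\Omega$, then $g_0^{-1}g_1$ lies in the support of $m$, and Lemma~\ref{l:comm} concludes.

Otherwise, the $2|\Omega|$ rotations $g_wb$ are distinct, and hence so are the $b'\rho_{w'}$. By~\eqref{e:block}, $V$ maps the range of each $P_{b'}\otimes\tPi_{w'}$ onto the range of a single $P_b\otimes\Pi_w$. We show that $G_u$ is then a four-group.

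Let $\cC$ be the commutative algebra spanned by the $P_b$. The operator $V^*(1\otimes Z)V$ is a linear combination of the $P_{b'}\otimes\tPi_{w'}$, and its partial trace over the left line is zero. So it equals $Q\otimes X$ for some $Q\in\cC$. Now
\[
H(x)=v^{n-1}c_{n-1}^{x_{n-1}}\cdots c_1^{x_1},\qquad c_j=v^{1-j}Zv^{j-1},
\]
and the $c_j$ are Pauli matrices up to sign. Hence $Q=\pm Z^{\otimes I}$, where $I$ is the set of $j<n$ such that $c_j$ anticommutes with $X$. Note that $1\in I$.

The vector $H(x)v\ket0$ has the form $\Lambda(x)\ket{w(x)}$, where $|\Lambda(x)|=1$ and $(-1)^{w(x)}=\bra xQ\ket x$. View $\Lambda$ as a diagonal unitary. Then $T=u^{\otimes(n-1)}\Lambda$ permutes the ranges of the $P_b$, so it normalizes $\cC$. Set $a=uZu^*$ and $a'=u^*Zu$. The operators $Q$, $TQT^*$ and $T^*QT$ commute. Up to sign, they are
\[
Z^{\otimes I},\qquad a^{\otimes I},\qquad\Lambda^*a'^{\otimes I}\Lambda .
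\]
Since the first two commute and $a\ne\pm Z$, the matrix $a$ anticommutes with $Z$ and $|I|$ is even. Then $a'$ also anticommutes with $Z$.

Let $\bar x$ be obtained from $x$ by flipping the bits in $I$. We have $H(\bar x)=\pm H(x)\prod_{j\in I}c_j$. The last product commutes with $X$, so it has $v\ket0$ as an eigenvector. Thus $\Lambda(\bar x)/\Lambda(x)$ is independent of $x$ up to sign. The product of the last two operators above is
\[
(aa')^{\otimes I}\cdot\bigl(a'^{\otimes I}\Lambda^*a'^{\otimes I}\Lambda\bigr).
\]
Its square is $1$. Both factors are diagonal, and the square of the second is scalar. So $(aa')^2$ is scalar, which means that $a$ and $a'$ are parallel or orthogonal in $\R^3$. As $\Ad u$ sends $(a',Z)$ to $(Z,a)$, it permutes the three orthogonal axes $a'$, $Z$ and $a'\times Z$. Hence $G_u$ is a four-group.
\end{proof}

Set $a_j=u^{1-j}Zu^{j-1}\in\R^3$, and define real numbers $\kappa,\eta,\delta$ by
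\[
\kappa=a_1\cdot a_2=a_2\cdot a_3,\qquad\eta=a_1\cdot a_3-\kappa^2,\qquad i\delta=\tau(a_3a_2a_1).
\]
We have $|\kappa|<1$.

\begin{lemma}\label{l:angles}
If $G_u$ is not a four-group, then $\kappa\eta\ne0$.
\end{lemma}

\begin{proof}
Suppose that $G_u$ preserves a line. This line is unique, so $\Ad u$ preserves it, and all the $a_j$ are orthogonal to it. Then $\eta=\pm(1-\kappa^2)\ne0$. Moreover $\kappa\neq0$, since otherwise $G_u$ would be a four-group.

By Proposition~\ref{p:dual}, the other possibility is that $G_u$ is polyhedral. Being generated by involutions, it is $S_4$ or $A_5$. It is then its own normalizer, so the half-turns about the $a_j$ are conjugate in it. In both groups, commutation is an equivalence relation on each class of involutions. So consecutive half-turns do not commute. Their product is an even permutation, hence has order $3$ or $5$. It follows that $2\kappa$ is a unit in the ring of algebraic integers, and that $2\kappa^2$ is not an algebraic integer. But $2a_1\cdot a_3$ is twice the cosine of a rational multiple of $\pi$, so it is an algebraic integer. Hence $\eta\neq0$.
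\end{proof}

\subsection{Three lines of the dual circuit}

We now let three left lines cross $k$ right lines. Let $\bV_k$ be the resulting unitary, the product of three copies of $V_k$. It can also be read one right line at a time. Each right line applies
\[
\sum_{\bw\in\{0,1\}^3}U(\bw)\otimes v^{\otimes3}\Pi_\bw,\qquad
U(\bw)=U_{w_3}U_{w_2}U_{w_1}=u^3a_3^{w_3}a_2^{w_2}a_1^{w_1}.
\]
Hence $(\tau\otimes\id)\bigl(\bV_k(1\otimes D)\bV_k^*\bigr)=\cS^k(D)$ for $D\in M^{\otimes3}$, where $\cS=h^{\otimes3}\circ F$ and
\[
F\bigl(\ket\bw\bra{\bw'}\bigr)=\tau\bigl(U(\bw)U(\bw')^*\bigr)\,\ket\bw\bra{\bw'} .
\]
Let $E_k=h^k(X)$. We denote by $\alpha_k$ the coefficient of $E_k\otimes1\otimes E_k$ in the Pauli expansion of $\cS^k(X\otimes Z\otimes X)$.

\begin{lemma}\label{l:vanish}
We have $\alpha_n=0$ or $\alpha_{n-1}=0$.
\end{lemma}

\begin{proof}
Write $\ket{\widetilde\bw}=v^{\otimes3}\ket\bw$. The operator $X\otimes Z\otimes X$ is a linear combination of operators $D=\ket{\widetilde\bw}\bra{\widetilde\bw'}$ in which $\bw$ and $\bw'$ differ exactly in the middle bit. Fix such a $D$, and let $\bp,\bp'\in\{0,1\}^3$. Consider the operator on the right lines
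\[
L=\bra{\widetilde\bp'}\bV_n\ket{\widetilde\bw'}^*\;\bra{\widetilde\bp}\bV_n\ket{\widetilde\bw}.
\]
It factors as $L=L'\otimes U$ with $U=U(\bp')^*U(\bp)$, and
\[
\tau(L)=\bra{\widetilde\bp}\cS^n(D)\ket{\widetilde\bp'},\qquad\tau(L')=\bra\bp\cS^{n-1}(D)\ket{\bp'}.
\]
Applying~\eqref{e:cov} three times gives $(A\otimes1)\bV_n=\bV_n\sum_\bw\rho_\bw(A)\otimes\ket{\widetilde\bw}\bra{\widetilde\bw}$ for $A\in\cA$, where $\rho_\bw=\rho_{w_1}\rho_{w_2}\rho_{w_3}$. Hence
\[
LA=\theta'(A)L,\qquad\theta'=\rho_{\bw'}\rho_\bw^{-1},
\]
and $\theta'$ is conjugate to $\theta$.

If $\cA$ is not exceptional, then $L$ anticommutes with a unitary, by~\eqref{e:odd}. So $\tau(L)=0$ for all $\bp,\bp'$, and $\alpha_n=0$.

Assume that $\cA$ is exceptional. We have $L\,\Psi(\psi\otimes A)\,U^*=\Psi(L'\psi\otimes\theta'(A))$, and $\Psi$ is bijective. Taking the traces of these two linear maps gives
\[
\Tr(L')\,|\Tr U|^2=\Tr(L')\Tr\theta'=2\Tr(L').
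\]
Suppose that $\bp$ and $\bp'$ differ in an even number of bits. Then $\Ad U$ is an even element of $G_u\cong S_4$, by Lemma~\ref{l:exc}. It is not a quarter-turn, so $|\Tr U|^2\ne2$ and $\tau(L')=0$. All the non-zero entries of $E_{n-1}\otimes1\otimes E_{n-1}$ are at such positions $(\bp,\bp')$. Hence $\alpha_{n-1}=0$.
\end{proof}

\begin{lemma}\label{l:survive}
If $\kappa\eta\ne0$, then $\alpha_k\ne0$ for all $k\ge1$.
\end{lemma}

\begin{proof}
The multiplier defining $F$ equals $\tau\bigl(a_3^{w_3+w_3'}a_2^{w_2}a_1^{w_1+w_1'}a_2^{w_2'}\bigr)$. So $F$ changes only the middle factor of $E\otimes B\otimes E$, when $E$ is a Pauli matrix. If $E=\pm Z$, it projects $B$ onto the span of $1$ and $Z$. If $E=\pm X$ or $\pm Y$, it acts on $B$ by
\[
1\mapsto\kappa^2+\eta Z,\qquad Z\mapsto\eta+\kappa^2Z,\qquad X\mapsto\delta Y,\qquad Y\mapsto-\delta X .
\]
Thus $\cS^k(X\otimes Z\otimes X)=E_k\otimes B_k\otimes E_k$, with $\alpha_k=\tau(B_k)$ and $B_1=\eta+\kappa^2X$. There are two cases.

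If $h(X)=\pm Z$, then $B_2=\eta$, $B_3=\eta(\kappa^2+\eta X)$, $B_4=\eta\kappa^2$, and so on. We get $\alpha_k=\eta\,\kappa^{2\lfloor(k-1)/2\rfloor}\neq0$.

If $h(X)=\epsilon Y$ with $\epsilon=\pm1$, then $h(Y)=\epsilon Z$. We find
\[
B_2=\eta\kappa^2+\eta^2X+\epsilon\delta\kappa^2Z,\qquad B_3=\eta\kappa^2+\epsilon\delta\kappa^2X .
\]
Suppose that $B_{3j}=\eta\,p+\epsilon\delta\,q\,X$ with $p,q>0$, as is the case for $j=1$. Then
\[
B_{3j+1}=\eta\kappa^2p+\eta^2p\,X+\delta^2q\,Z,\qquad\alpha_{3j+2}=\eta\,p',\qquad B_{3j+3}=\eta\,p'+\epsilon\delta\,q'X ,
\]
where $p'=\kappa^4p+\delta^2q>0$ and $q'=\eta^2p>0$. By induction, no $\alpha_k$ vanishes.
\end{proof}

Since $n\ge2$, Lemmas~\ref{l:angles}, \ref{l:vanish} and~\ref{l:survive} show that $G_u$ is a four-group.

\subsection{Clifford gates}

In the only remaining case, both groups are four-groups. After adjusting phases on the right lines as well, the gate $R$ normalizes the Pauli group. We use the standard description of such circuits over $\F_2$, as in~\cite{GUWZ}.

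\begin{proposition}\label{p:clifford}
A non-degenerate gate with $\gamma=\pi$ whose two groups are four-groups has no soliton.
\end{proposition}

\begin{proof}
Each map $\cT_k$ sends a Pauli string to zero or, up to sign, to a Pauli string. If there is a right soliton, some $\cT_k$ is not nilpotent on traceless operators. So a non-trivial Pauli string is periodic under $\cT_k$, up to sign. Identify the Pauli matrices modulo phases with $\F_2^2$. We obtain a non-zero labelling of all the segments of the circuit by $\F_2^2$, compatible with every crossing, which vanishes outside a strip of $k$ right lines.

Let $e\in\F_2^2$ be the class of $Z$, and let $\ell$ be the linear form with kernel $\{0,e\}$. A crossing acts by
\[
(p,q)\longmapsto\bigl(\bar u(p+\ell(q)e),\ \bar v(q+\ell(p)e)\bigr),
\]
where $\bar u,\bar v\in\mathrm{GL}_2(\F_2)$. Non-degeneracy gives $\ell(\bar ue)=\ell(\bar ve)=1$. Let $x_{i,j}$ and $y_{i,j}$ be the values of $\ell$ on the right and left segments entering the crossing $(i,j)$. The Cayley--Hamilton theorem yields
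\[
x_{i,j+1}+(\Tr\bar u)x_{i,j}+x_{i,j-1}=y_{i,j},\qquad
y_{i+1,j}+(\Tr\bar v)y_{i,j}+y_{i-1,j}=x_{i,j}.
\]
Write these equations as $D_1x=y$ and $D_2y=x$. The operators $D_1$ and $D_2$ commute, and $x=D_2D_1x$.

Let $x_i$ be the sequence $(x_{i,j})_j$. It vanishes for all but finitely many $i$, and
\[
D_1x_i=x_{i+1}+(\Tr\bar v)D_1x_{i+1}+D_1x_{i+2}.
\]
By descending induction on $i$, some power $D_1^N$ annihilates $x$. So $x=D_2^ND_1^Nx=0$, and $y=0$. Every label $p$ on a right line then satisfies $\ell(p)=\ell(\bar up)=0$, hence is zero. This is a contradiction. Left solitons are excluded by duality.
\end{proof}

Together with Proposition~\ref{p:generic}, this proves (i)$\Rightarrow$(ii) and completes the proof of Theorem~\ref{th:main}.

\section{Conclusion}

For dual-unitary circuits built from one qubit gate, the ergodicity problem is settled: three explicit inequalities on the gate decide whether there is a conserved quantity of any range. The proof does not give a decay rate independent of the size of the observables, and it does not cover circuits that use different gates in different layers. It also relies on the local dimension being two, through the bound $\dim\cA\le4$ and the list of closed subgroups of $\SO$. In higher local dimension, the examples of~\cite{BP} show that width one is not enough. It would be interesting to know whether the width of the narrowest soliton is then bounded by a function of the dimension.

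\end{document}
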